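# Cosine maps without postcritical separation: a topological criterion for landing of all rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón constructed a topological model for the Julia sets of strongly postcritically separated cosine maps, and deduced that all their dynamic rays land. We show that the same conclusions hold whenever no nondegenerate continuum in the Julia set stays small under iteration. We verify this criterion whenever every recurrent critical value in the Julia set has summable inverse derivatives. In particular, it holds for every cosine map whose critical values escape. It also holds for a generic parameter in the bifurcation locus of $\lambda\cosh z$, where the critical orbits are dense in the plane.

## 1. Introduction

A *cosine map* is a function $f(z)=ae^z+be^{-z}$ with $ab\neq0$. It has two critical values and no asymptotic values. We write $J(f)$ for its Julia set, $I(f)$ for its escaping set, and $P(f)$ for the closure of the orbits of its critical values.

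Following [RRRS], a *ray tail* is a curve $\gamma:[t_0,\infty)\to I(f)$ such that every $f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$, and $f^n\to\infty$ uniformly on $\gamma$. A *dynamic ray* is a maximal curve $\gamma:(0,\infty)\to I(f)$ whose restrictions to $[t,\infty)$, $t>0$, are ray tails. It *lands* if it has a finite limit as $t\to0$.

### The model

We recall the model of [PS1], writing $-1,1$ for the symbols $L,R$ used there. Order $\mathcal A=\mathbb Z\times\{-1,1\}$ by
$$(k,\nu)<(k',\nu')\iff \nu<\nu',\ \text{ or }\ \nu=\nu'\text{ and }\nu k<\nu k'.$$
An *address* is a sequence $s=s_0s_1\ldots\in\Sigma=\mathcal A^{\mathbb N}$, with $s_n=(k_n,\nu_n)$. Let $\sigma$ be the shift, and put
$$F(t)=e^t-1,\qquad \mathcal F(t,s)=(F(t)-2\pi|k_1|,\sigma s),\qquad T(t,s)=t,$$
$$X=\{x:T\mathcal F^n(x)\ge0\text{ for all }n\ge0\},\qquad I=\{x\in X:T\mathcal F^n(x)\to\infty\}.$$
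For an address $s$ occurring in $X$, let $t_s=\min\{t:(t,s)\in X\}$.

For $Y\subset X$ write $Y^\pm=Y\times\{-,+\}$. The model space $X^\pm$, called $J(\mathcal F)_\pm$ in [PS1], carries the usual topology in $t$ and the lexicographic order topology on $\Sigma\times\{-,+\}$. The map $\mathcal F$ acts on $X^\pm$ and preserves the sign.

We say that $f$ has the **model property** if there is a continuous closed surjection $\varphi:X^\pm\to J(f)$ with $f\circ\varphi=\varphi\circ\mathcal F$, and the following hold.

1. $\varphi^{-1}(I(f))=I^\pm$, and $\#\varphi^{-1}(z)=2\prod_{j\ge0}\deg(f,f^j(z))\in\{2,4,8\}$ for $z\in I(f)$.
2. Each curve $t\mapsto\varphi(t,s,*)$, $t\ge t_s$, is injective, and is a dynamic ray together with its landing point.
3. Every dynamic ray of $f$ lands.

Then $f|_{J(f)}$ is topologically conjugate to a quotient of the model, and every point of $J(f)$ lies on a ray or is a landing point.

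### Previous results

Pardo-Simón [PS1, Theorems 1.2, 1.4 and 4.7], building on [PS2], obtained a continuous surjective semiconjugacy satisfying (1)–(3) for *strongly postcritically separated* cosine maps. For these maps, $P(f)\setminus J(f)$ is compact and there is $\epsilon>0$ such that
$$|z-w|\ge\epsilon\max(|z|,|w|)\quad\text{for all distinct }z,w\in P(f)\cap J(f).\tag{1.1}$$

For bounded $P(f)$, such descriptions are due to Schleicher [Sch] for strictly preperiodic critical orbits, Rempe [R2] for hyperbolic maps, Mihaljević-Brandt [MB] for subhyperbolic maps, and Alhamed, Rempe and Sixsmith [ARS] for geometrically finite maps.

To my knowledge, [PS1] and [ARS] are the strongest results of this kind for cosine maps. Both rely on an expanding metric. In both, $P(f)\cap J(f)$ is countable and contains no recurrent critical value. Related work treats landing of periodic rays when $P(f)$ is bounded [BR], and local connectivity of Julia sets [BM, QW, YZZ].

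### New results

All diameters are Euclidean. A continuum (a compact connected set) $E\subset\mathbb C$ is *$r$-stable* if $\operatorname{diam}f^n(E)\le r$ for all $n\ge0$. Adapting Kato's terminology [K], we call $f$ *cw-expansive* (continuum-wise expansive) if, for some $r>0$, every $r$-stable continuum in $J(f)$ is a point.

**Theorem A.** *Every cw-expansive cosine map has the model property.*

A critical value $v$ is *recurrent* if it lies in the closure of $\{f^n(v):n\ge1\}$.

**Theorem B.** *Let $f$ be a cosine map. Suppose that every recurrent critical value $v\in J(f)$ satisfies*
$$\sum_{n\ge1}\frac1{|(f^n)'(v)|}<\infty .$$
*Then $f$ is cw-expansive, and so has the model property.*

Nothing is assumed about non-recurrent critical values, and parabolic cycles are allowed. Theorem B therefore covers all cosine maps treated in [PS1] and [ARS]. It also covers all cosine maps whose critical values both escape, all other non-recurrent cosine maps, and Collet–Eckmann cosine maps. The critical orbits may be unbounded.

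For the last theorem, let $f_\lambda(z)=\lambda\cosh z$ and $\xi_n(\lambda)=f_\lambda^n(0)$. The *bifurcation locus* $\mathcal B\subset\mathbb C^*$ is the set where $(\xi_n)$ is not normal. It is nonempty, since $\xi_n(1)\to\infty$ while $\xi_n(\lambda)$ is bounded for small $\lambda$.

**Theorem C.**

(a) *For a dense set of $\lambda\in\mathcal B$, both critical values of $f_\lambda$ escape and (1.1) fails for every $\epsilon>0$. These maps have the model property.*

(b) *For a residual set of $\lambda\in\mathcal B$, both critical values of $f_\lambda$ have dense orbits in $\mathbb C$, and $f_\lambda$ has the model property.*

Thus all rays can land even when $P(f)=\mathbb C$. We do not claim that cw-expansivity is necessary, and we do not treat the entire functions outside the cosine family considered in [PS2, ARS].

**Methods.** The main point, in Section 4, is that shrinking of pullbacks, with no rate at all, forces rays to land uniformly. Lemma 2.2 adapts an argument familiar from the theory of expansive maps; compare [K]. The construction near infinity follows [R1, PS1], and signed addresses are Pardo-Simón's idea.

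Section 5 combines Mañé's induction [Ma] with Przytycki's shrinking neighbourhoods [Pr], used as in Rivera-Letelier's work on backward contraction [RL]. For other transcendental versions of Mañé's theorem, see [RvS]. We prove all the versions that we need.

## 2. Preliminaries

After conjugating by a translation, we assume that
$$f(z)=\lambda\cosh z+\mu .$$
The critical points are $\pi i\mathbb Z$ and the critical values are $v_{1,2}=\mu\pm\lambda$. We have $(f')^2=(f-v_1)(f-v_2)$. The fibres of $f$ are the orbits of the group
$$G=\{z\mapsto\pm z+2\pi ik: k\in\mathbb Z\},$$
and $\deg(f,z)$ is the order of the stabiliser of $z$. Moreover, $f(z)\to\infty$ exactly when $|\operatorname{Re}z|\to\infty$. These facts give the following properties.

**(P1)** Given $n$ and $\epsilon>0$, there is $\delta>0$ such that every connected set $E$ with $\operatorname{diam}f^n(E)\le\delta$ has $\operatorname{diam}E\le\epsilon$.

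It suffices to check this for $n=1$. Small discs about $v_i$ have uniformly small preimage components, and away from the $v_i$ all inverse branches have uniformly bounded derivative.

**(P2)** Given $r,\theta>0$, there is $R$ such that $\operatorname{diam}E\le\theta\operatorname{diam}f(E)$ whenever $E$ is connected, $\operatorname{diam}f(E)\le r$ and $f(E)\not\subset\overline D(0,R)$. The choice of $R$ is locally uniform in $(\lambda,\mu)$.

**(P3)** Each $f^n$ is a covering over the complement of its finite set of critical values. If a bounded simply connected domain $U$ contains $i\le1$ critical values of $f$, then $f$ maps each component of $f^{-1}(U)$ properly onto $U$ with degree $2^i$.

We also use two standard dynamical facts.

**(P4)** By [EL], $I(f)\subset J(f)$, and every Fatou component eventually maps to an attracting basin, a parabolic basin or a Siegel disc. So every orbit in the Fatou set is bounded, and can accumulate on $J(f)$ only at parabolic periodic points. There are finitely many such points. If both critical values escape, then $J(f)=\mathbb C$.

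**(P5)** If an open set $U$ meets $J(f)$, then $\operatorname{diam}f^n(U)\to\infty$. This follows from Cauchy's estimate at a repelling periodic point in $U$. Also, the backward orbit of any point accumulates on all of $J(f)$.

**Lemma 2.1.** *Let $f_j\to f$ in the parameters $(\lambda,\mu)$. Let $E_j$ be continua with $\operatorname{diam}E_j\ge\epsilon>0$ and $\operatorname{diam}f_j^n(E_j)\le r$ for $0\le n\le j$. After translations by elements of $2\pi i\mathbb Z$, a subsequence of $(E_j)$ converges in the Hausdorff metric to an $r$-stable continuum of $f$ with diameter at least $\epsilon$.*

*Proof.* By (P2) with $\theta<\epsilon/r$, the sets $f_j(E_j)$ are uniformly bounded. So the $E_j$ lie in a fixed vertical strip and can be translated into a fixed compact set. Any Hausdorff limit has the stated properties. ∎

**Lemma 2.2.** *If $f$ is cw-expansive, there are $\delta>0$ and a sequence $\epsilon_n\to0$ such that, for every path $\alpha$ in $J(f)$ and every $n\ge0$,*
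$$\operatorname{diam}f^n(\alpha)\le\delta\implies\operatorname{diam}\alpha\le\epsilon_n .$$

*Proof.* Let $r$ be as in the definition of cw-expansivity. Let $\epsilon_n$ be the supremum of the diameters of continua $E\subset J(f)$ with $\operatorname{diam}f^j(E)\le r$ for $0\le j\le n$. By Lemma 2.1, $\epsilon_n$ decreases to $0$.

Fix $N$ with $\epsilon_N<r$. By (P1), choose $\delta$ such that a connected set $E$ has diameter less than $r$ whenever $\operatorname{diam}f^j(E)\le\delta$ for some $j\le N$.

Let $\alpha:[0,1]\to J(f)$ satisfy $\operatorname{diam}f^n(\alpha)\le\delta$. The function
$$u\mapsto\max_{0\le j\le n}\operatorname{diam}f^j(\alpha[0,u])$$
is continuous and vanishes at $0$. Suppose that it takes the value $r$, with the maximum attained at $j$. If $n-j\ge N$, this contradicts $\epsilon_N<r$. If $n-j<N$, it contradicts the choice of $\delta$. So the function stays below $r$, and $\operatorname{diam}\alpha\le\epsilon_n$. ∎

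## 3. The model near infinity and its pullbacks

In this section $f$ is an arbitrary cosine map.

The space $X^\pm$ is first countable. A sequence $(t^j,s^j,*^j)$ converges to $(t,s,+)$ exactly when $t^j\to t$, $s^j\to s$ coordinatewise, and eventually $s^j>s$ or $(s^j,*^j)=(s,+)$. The description for the sign $-$ is symmetric. We need two facts about the model.

**(M1)** A sequence in $X^\pm$ with $t$ and $k_0$ bounded has a convergent subsequence.

Indeed, $2\pi|k_n|\le F^n(t)$ for $n\ge1$, so a subsequence converges coordinatewise. Pass to a further subsequence with constant sign whose addresses are all above, all below, or all equal to the limit address.

**(M2)** If $(t,s)\in X$ and $u>0$, then
$$T\mathcal F^n(t+u,s)-T\mathcal F^n(t,s)\ge F^n(u)\ge u,\qquad F^n(u)\to\infty.$$

This follows from $F(t+u)-F(t)\ge F(u)$ for $t\ge0$.

### 3.1. Near infinity

Take $R\ge4$ large, and put
$$\Delta=\mathbb C\setminus\big(\overline D(0,R)\cup i[R,\infty)\big),\qquad H=\{|\operatorname{Re}z|>R\}\subset\Delta.$$
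On $\Delta$ there is a branch $g(w)=\log w+\log(2/\lambda)+O(1/w)$ of $f^{-1}$ with $|g'(w)|\le2/|w|$. The branches of $f^{-1}$ on $\Delta$ are exactly the maps $g_{(k,\nu)}=\nu g+2\pi ik$. They have disjoint images, and for some constant $C_0$,
$$\big|g_{(k,\nu)}(w)-\nu\log|w|-2\pi ik\big|\le C_0.\tag{3.1}$$

For $x=(t,s)\in X$, put $p(x)=\nu_0t+2\pi ik_0$. Since $T\mathcal F(x)+2\pi|k_1|=F(t)$,
$$F(t)/\sqrt2\le|p(\mathcal Fx)|\le F(t).\tag{3.2}$$
Let $C=C_0+1$ and $D_x=\overline D(p(x),C)$. For a large constant $Q$, define
$$Y_n=\{x\in X:T\mathcal F^j(x)\ge Q\text{ for all }j\ge n\}.$$
These closed sets increase with $n$, and their union contains $I$.

By (3.2), we can fix $Q$ so that every $x=(t,s)\in Y_0$ satisfies $D_x\subset H$ and $\big|\log|w|-t\big|\le1$ for $w\in D_{\mathcal Fx}$. Then $g_{s_0}$ maps $D_{\mathcal Fx}$ into $D_x$ with Lipschitz constant at most $1/2$. Hence
$$\psi(x)=\lim_{n\to\infty}g_{s_0}\circ\dots\circ g_{s_{n-1}}\big(p(\mathcal F^nx)\big)$$
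exists uniformly on $Y_0$. The map $\psi$ is continuous, and
$$\psi(x)=g_{s_0}(\psi(\mathcal Fx)),\qquad|\psi(x)-p(x)|\le C.\tag{3.3}$$

The point $\psi(t,s)$ determines $s$, because the sets $g_a(\Delta)$ are disjoint. It determines $t$ by (M2) and (3.3). So $\psi$ is injective. It is proper by (M1), and hence is an embedding. The points $\psi(t+u,s)$ with $u>0$ escape, so $\psi(Y_0)\subset J(f)$.

The curves $\psi(\cdot,s)$ are pairwise disjoint and tend to $\infty$. Their counterclockwise order at $\infty$, starting from the slit $i[R,\infty)$, is the lexicographic order of their addresses. Indeed, the domains $g_a(\Delta)$ occur in the order of $\mathcal A$, and each conformal map $g_a$ preserves the order of curves tending to $\infty$.

We also regard $\psi$ as a map on $Y_0^\pm$ that ignores the sign.

### 3.2. Pulling back through critical points

The following sets are dense in $Y_n^\pm$: for any $l\ge0$ and any finite set $A\subset\Sigma$, the set of points with $\sigma^ls\notin A$.

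To see this, take $(t,s,*)\in Y_n^\pm$. Obtain $s^m$ from $s$ by replacing $s_m$ with its successor if $*=+$, and with its predecessor if $*=-$. By (M2), the points $(t+F^{-m}(2\pi),s^m,*)$ lie in $Y_n^\pm$. They converge to $(t,s,*)$, and the addresses $\sigma^ls^m$, $m\ge l$, are distinct.

Since $\psi$ is injective, only finitely many curves $\psi(\cdot,s)$ contain a critical value of a given $f^m$. Density and uniqueness of path lifting therefore give the following principle.

**(U)** Let $\alpha_1,\alpha_2:Y_n^\pm\to\mathbb C$ be continuous and equal on $Y_0^\pm$. If $f^m\circ\alpha_1=f^m\circ\alpha_2=\psi\circ\mathcal F^l$ for some $m\ge0$ and $l\ge n$, then $\alpha_1=\alpha_2$.

**Lemma 3.1.** *For each $n$, the map $\psi$ extends to a continuous map $\varphi_n:Y_n^\pm\to J(f)$ with $f^n\circ\varphi_n=\psi\circ\mathcal F^n$.*

*Proof.* Let $S$ be the set of critical values of $f^n$. Call $x=(t,s,*)\in Y_n^\pm$ *regular* if $\sigma^ns$ is not the address of a point of $\psi^{-1}(S)$. Put
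$$\gamma_x(\tau)=\psi\mathcal F^n(t+\tau,s),\qquad\tau\ge0.$$
On $[Q,\infty)$, the curve $\psi(t+\tau,s)$ is a lift of $\gamma_x$ under $f^n$. If $x$ is regular, it continues uniquely to a lift $\tilde\gamma_x$ on $[0,\infty)$. We then set $\varphi_n(x)=\tilde\gamma_x(0)$.

Regular points are dense in $Y_n^\pm$ and in $Y_0^\pm$. So it suffices to show that $\varphi_n(x_j)$ converges whenever regular points $x_j$ converge to some $x=(t,s,*)\in Y_n^\pm$. Note that $\gamma_{x_j}\to\gamma_x$ locally uniformly. If $x$ is regular, the claim follows from continuity of path lifting.

Suppose that $x$ is not regular. We treat $*=+$; the other case is symmetric. For large $j$, the address $s^j$ of $x_j$ satisfies $\sigma^ns^j>\sigma^ns$.

Join $\gamma_x(0)$ to $iR$ by a compact arc $\alpha$ so that $\Gamma=i[R,\infty)\cup\alpha\cup\gamma_x$ is a simple curve. By the Schoenflies theorem, there is a homeomorphism $h$ of $\mathbb C$ with $h(\Gamma)=\mathbb R$ and $h(\gamma_x(\tau))=\tau$. By the order property in §3.1, all the curves $\gamma_{x_j}$, for large $j$, tend to $\infty$ on the same side of $\Gamma$. We may assume that $h$ maps this side to the upper half-plane.

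Choose $\tau_0\ge Q$ so large that $\gamma_x(\tau_0)\notin S$ and all the curves $\gamma_{x_j}[\tau_0,\infty)$ miss $\alpha$. These curves then miss $\Gamma$, so $\operatorname{Im}h(\gamma_{x_j}(\tau_0))>0$.

Fix $\eta\in(0,\tau_0)$. The curves $h\circ\gamma_{x_j}$ omit $[0,\infty)$ and converge to the identity on $[0,\tau_0]$. Hence $h(\gamma_{x_j}[\eta,\tau_0])$ lies in the upper half-plane for large $j$.

Let $\Pi=h^{-1}([-1,\tau_0+1]\times[0,\kappa])$, where $\kappa>0$ is so small that $S\cap\Pi\subset\Gamma$. The set $\Pi\setminus S$ is simply connected. So it carries a continuous branch $\ell$ of $f^{-n}$ with $\ell(\gamma_x(\tau_0))=\psi(t+\tau_0,s)$. By (P1), $\ell$ extends continuously to $\Pi$.

For large $j$, the lifts $\tilde\gamma_{x_j}$ and $\ell\circ\gamma_{x_j}$ agree at $\tau_0$, since $f^n$ is injective near $\psi(t+\tau_0,s)$. They therefore agree on $[\eta,\tau_0]$, and $\tilde\gamma_{x_j}(\eta)\to\ell(\gamma_x(\eta))$. By (P1) again,
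$$\limsup_{j\to\infty}\operatorname{diam}\tilde\gamma_{x_j}[0,\eta]\to0\quad\text{as }\eta\to0.$$
Thus $\varphi_n(x_j)\to\ell(\gamma_x(0))$. ∎

Let $G$ act on $X^\pm$ by changing only the first letter of the address, according to $g_{\chi a}=\chi\circ g_a$ for $\chi\in G$. This action is by homeomorphisms. It is simply transitive on each fibre of the surjection $\mathcal F:X^\pm\to X^\pm$. By (3.3) and (U),
$$\varphi_{n+1}|_{Y_n^\pm}=\varphi_n,\qquad f\circ\varphi_{n+1}=\varphi_n\circ\mathcal F,\qquad\varphi_n(\chi x)=\chi(\varphi_n(x)).\tag{3.4}$$
So the $\varphi_n$ define a single map $\varphi$ on $\bigcup_nY_n^\pm$. At this stage we know only that it is continuous on each $Y_n^\pm$.

### 3.3. Strands

To include rays that turn in arbitrary directions at critical points, we make the following definition. A *strand with address $s$* is a continuous curve $\gamma:(t_s,\infty)\to\mathbb C$ such that
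$$f^n(\gamma(t))=\psi\mathcal F^n(t,s)\quad\text{whenever }(t,s)\in Y_n.\tag{3.5}$$
By (M2), strands lie in $I(f)$, and the curves $\varphi(\cdot,s,\pm)$ are strands. The image of a strand under $f$, reparametrised by $\mathcal F$, is a strand with address $\sigma s$.

**Lemma 3.2.** *For every $\delta>0$ there is $\eta>0$ with the following property. If $\gamma$ is a strand with address $s$, $t>t_s$ and $(t,s)\in Y_1$, then $\operatorname{diam}\gamma[t,t+\eta]\le\delta$.*

*Proof.* First let $Q\le t\le t'\le t+1$. Then $(t,s)\in Y_0$, so $\gamma=\psi(\cdot,s)$ on $[t,\infty)$. The segment from $\psi\mathcal F(t,s)$ to $\psi\mathcal F(t',s)$ lies in the union of the discs $D_{\mathcal F(u,s)}$, $t\le u\le t'$. On these discs $|g'|\le2e^{1-t}$. The segment has length at most $2C+e^{t+1}(t'-t)$. Therefore
$$|\gamma(t)-\gamma(t')|\le4Ce^{1-t}+2e^2(t'-t).$$
This proves the claim for all $t$ above some $Q_1=Q_1(\delta)$.

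Now let $t\le Q_1$. For the strands $\varphi(\cdot,s,+)$, we may assume $k_0=0$ by (3.4). By (M1) and continuity of $\varphi_1$, the diameter of $\varphi([t,t+\eta],s,+)$ tends to $0$ with $\eta$, uniformly in such $t$ and $s$.

For any other strand, $\gamma[t,t+\eta]$ is a connected subset of the $G$-orbit of that set. If $D$ is a disc of radius $\rho<1$, each component of $G\cdot D$ consists of at most two discs, and so has diameter at most $4\rho$. The claim follows. ∎

## 4. Proof of Theorem A

Let $f$ be cw-expansive, and take $\delta$ and $(\epsilon_n)$ from Lemma 2.2.

**Uniform landing.** For $x=(t,s)\in X$, define $\tau_n(x)>t$ by
$$T\mathcal F^n(\tau_n(x),s)=T\mathcal F^n(x)+Q.$$
Each $\tau_n$ is continuous. By (M2), $(\tau_n(x),s)\in Y_n$, and $\tau_n(x)$ decreases from $\tau_0(x)=t+Q$ to $t$. Also,
$$\mathcal F(\tau_{n+1}(x),s)=(\tau_n(\mathcal Fx),\sigma s).$$

For $m\le n$, an *arc of type $(m,n)$* is a path $\gamma|_{[\tau_n(x),\tau_m(x)]}$, where $x=(t,s)\in X$ and $\gamma$ is a strand with address $s$. Let $d(m,n)$ be the supremum of the diameters of all such arcs. The map $f^j$ sends arcs of type $(m+j,n+j)$ to arcs of type $(m,n)$. Lemma 2.2 therefore gives
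$$d(m,n)\le\delta\implies d(m+j,n+j)\le\epsilon_j.\tag{4.1}$$

By Lemma 3.2, there is $M$ such that every arc of type $(0,1)$ splits into at most $M$ paths of diameter at most $\delta$. By Lemma 2.2, $d(n,n+1)\le M\epsilon_n$.

The numbers $\epsilon_n$ need not be summable, so we cannot simply add these bounds. Instead, first choose $q\ge1$ with $\epsilon_q\le\delta/2$. Then choose $m$ with $d(m,m+q)\le\delta/2$. We claim that
$$d(m,n)\le\delta\quad\text{for all }n\ge m.$$
This is clear for $n\le m+q$. For $n>m+q$, we have $d(m,n-q)\le\delta$ by induction. By (4.1),
$$d(m,n)\le d(m,m+q)+d(m+q,n)\le\delta/2+\epsilon_q\le\delta .$$
This proves the claim. Applying (4.1) once more, we obtain
$$\sup_{n\ge m+j}d(m+j,n)\le\epsilon_j\to0,\qquad\sup_nd(0,n)<\infty.\tag{4.2}$$

Taking $x=(t_s,s)$ shows that every strand has a finite limit as $t\downarrow t_s$. Moreover, the continuous maps
$$(t,s,*)\mapsto\varphi_n(\tau_n(t,s),s,*)$$
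converge uniformly on $X^\pm$. The limit agrees with $\varphi$ on each $Y_l^\pm$, by continuity of $\varphi_l$, and we denote it by $\varphi$ as well.

Thus $\varphi:X^\pm\to J(f)$ is continuous and $G$-equivariant, and $f\circ\varphi=\varphi\circ\mathcal F$. By (3.3) and (4.2), there is a constant $C_1$ with
$$|\varphi(x)-p(x)|\le C_1\quad\text{for all }x\in X^\pm.\tag{4.3}$$

**Surjectivity and fibres.** By (4.3) and (M1), $\varphi$ is a closed map. The fibres of $\mathcal F$ are free $G$-orbits, and the fibres of $f$ are $G$-orbits. Equivariance therefore gives
$$\#\varphi^{-1}(z)=\deg(f,z)\cdot\#\varphi^{-1}(f(z)).\tag{4.4}$$
In particular, the image of $\varphi$ is backward invariant. It is closed and nonempty, so it equals $J(f)$ by (P5).

By (3.2) and (4.3), $\varphi^{-1}(I(f))=I^\pm$. Suppose that $z\in J(f)$ satisfies
$$|\operatorname{Re}f^j(z)|\ge Q+C_1\quad\text{for all }j\ge0.\tag{4.5}$$
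Then $\varphi^{-1}(z)\subset Y_0^\pm$ by (4.3). Hence $z\in\psi(Y_0)$ and $\#\varphi^{-1}(z)=2$.

Every escaping point has an iterate satisfying (4.5). Its orbit contains at most two critical points, since it visits each critical value at most once. Together with (4.4), this proves (1).

**Rays.** By (M2) and (4.3), each curve $\varphi(\cdot,s,*)$ is injective on $[t_s,\infty)$, and its restrictions to $[t,\infty)$, $t>t_s$, are ray tails.

Conversely, let $\gamma$ be any curve on $(0,\infty)$ whose restrictions to $[t,\infty)$ are ray tails. Fix one such tail. For large $N$, its image under $f^N$ satisfies (4.5), and so lies in $\psi(Y_0)$. Since $\psi$ is an embedding and $\Sigma$ is totally disconnected, this image has the form $\psi([t',\infty)\times\{u\})$.

Near infinity, the lifts of that curve under $f^N$ are exactly the curves $\psi(\cdot,s)$ with $\sigma^Ns=u$. So $\gamma$ ends in one of them. We parametrise the chosen tail so that $f^N(\gamma(t))=\psi\mathcal F^N(t,s)$.

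These parametrisations are compatible for different tails and different $N$. They parametrise $\gamma$ by an interval $(t_*,\infty)$ with $t_*\ge t_s$. Since $\psi(Y_0)$ is forward invariant and contains no critical point, uniqueness of lifts gives (3.5) on this interval for every $n$.

If $t_*=t_s$, then $\gamma$ is a strand, and so it lands. If $t_*>t_s$, then $(t_*,s)\in Y_n$ for some $n$. So $f^n\circ\gamma$ has a limit at $t_*$, and by (P1) so does $\gamma$. This proves (3).

The inequality $t_*\ge t_s$ also shows that the curves $\varphi(\cdot,s,*)|_{(t_s,\infty)}$ are maximal. This proves (2) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

A *pullback of order $n$* of a connected set $U$ is a component of $f^{-n}(U)$. We call $U$ *shrinking* if the supremum of the diameters of its pullbacks of order $n$ tends to $0$. A point is shrinking if it has a shrinking neighbourhood. Applying (P1) to the finitely many small orders gives:

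**(S)** If $U$ is shrinking and $\epsilon>0$, there is $\eta>0$ such that every connected subset of $U$ of diameter at most $\eta$ has all its pullbacks of diameter at most $\epsilon$.

We will show that every point of $J(f)$ other than a parabolic periodic point is shrinking.

Below, $Z\subset J(f)$ is a closed set containing no parabolic periodic point, and $\Omega$ is its open $\rho$-neighbourhood. We take $\rho\le1$ so small that $\Omega$ misses the orbits of all critical values in the Fatou set. This is possible by (P4).

For a disc $B$, let $cB$ be the concentric disc with $c$ times the radius. Call $B$ *admissible* if $4B\subset\Omega$. Call a pullback $W$ of $B$ *tame* if the pullback of $\frac32B$ of the same order that contains $W$ maps properly onto $\frac32B$ with degree at most $4$. We will only use sets $Z$ that are single points or subsets of $\pi i\mathbb Z$, so admissible discs have radius at most $\rho/4$.

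**Lemma 5.1.**

(a) *Tame pullbacks of order $n$ of discs of radius at most $1$ centred in $J(f)$ have diameters tending uniformly to $0$ as $n\to\infty$.*

(b) *Given $Z$ and $\epsilon>0$, for all sufficiently small $\rho$, every tame pullback of an admissible disc has diameter at most $\epsilon$.*

*Proof.* Let $W$ be tame, and let $W'\supset W$ be the corresponding pullback of $\frac32B$. It is simply connected by the maximum principle. In uniformising coordinates, the map $W'\to\frac32B$ is a Blaschke product of degree at most $4$.

At each point of $W$, one of its factors has modulus less than $(2/3)^{1/4}$. So the connected set $W$ is covered by four hyperbolic discs of fixed radius, and has bounded hyperbolic diameter in $W'$. By Koebe's theorem, $W'\supset D(z,c\operatorname{diam}W)$ for every $z\in W$, where $c>0$ is an absolute constant.

If (a) or (b) fails, we get discs $B_j$ with tame pullbacks $W_j$ of orders $n_j$ and diameters at least some $\epsilon>0$. We have $n_j\to\infty$; in case (b) this follows from (P1). Let $z_j\in W_j$ be a preimage of the centre of $B_j$.

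The map $f^{n_j}$ is at most four-to-one on $D(z_j,c\epsilon)$. This forces $\operatorname{Re}z_j$ to be bounded. Otherwise $f(D(z_j,c\epsilon))$ would contain arbitrarily large discs, on which the periodic map $f$ has arbitrarily large valence.

After translating by elements of $2\pi i\mathbb Z$ and passing to a subsequence, $z_j\to z$. For large $j$, the map $f^{n_j}$ sends a fixed disc about $z$ into $\frac32B_j$. By (P5), $z\notin J(f)$. In case (a), this contradicts $z_j\in J(f)$. In case (b), $\operatorname{dist}(f^{n_j}(z),Z)\to0$, contradicting (P4). ∎

### 5.1. A stopping time

For critical values $u,v$, write $u\to v$ if $v$ lies in the closure of $\{f^n(u):n\ge1\}$. This relation is transitive. Fix $0<\epsilon_*<|v_1-v_2|$ such that
$$|f^n(u)-v|\le\epsilon_*\text{ for some }n\ge1\implies u\to v.\tag{5.1}$$

Let $V$ be the set of recurrent critical values in $J(f)$. Choose numbers $\beta_j>0$ with $\sum_{j\ge0}\beta_j=\frac12$. If $V\neq\emptyset$, the summability hypothesis allows us to require that
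$$\beta_jL_j\to\infty,\qquad\text{where }L_j=\min_{v\in V}|(f^{j+1})'(v)|.$$

Let $W$ be a pullback of order $n$ of an admissible disc $B$. Put
$$B_j=(2-\beta_0-\dots-\beta_j)B,$$
so that $\frac32B\subset B_j\subset2B$. For $0\le j\le n$, let $W_j\subset W_j'$ be the pullbacks of order $j$ of $B$ and of $B_j$ that contain $f^{n-j}(W)$. Then $f(W'_{j+1})\subset W_j'$.

The *stopping time* $k$ of $W$ is the least $j<n$ with $W_j'\cap V\neq\emptyset$. If there is no such $j$, put $k=n$.

Let $\mathrm H(n,\epsilon)$ be the statement that all pullbacks of order less than $n$ of all admissible discs have diameter at most $\epsilon$.

**Lemma 5.2.** *Suppose that $16\epsilon\le\epsilon_*$ and $\mathrm H(n,\epsilon)$ holds. Then $W_k$ is tame, and $\operatorname{diam}W_j'\le16\epsilon$ whenever $j\le k$ and $j<n$.*

*Proof.* We use induction on $j\le k$. Suppose that the diameter bound holds for all $i<j$.

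Each $W_i'$ with $i<j$ is simply connected and contains at most one critical value. Such a value lies in $J(f)$, since its orbit meets $\Omega$. It is not recurrent, since $i<k$. By (5.1), it cannot lie in $W_i'$ for two different indices $i<j$. Hence, by (P3), $f^j:W_j'\to B_j$ is proper of degree at most $4$.

Now suppose that $j<n$, and let $b$ be the radius of $B$. Every disc of radius $b/2$ centred in $2B$ is admissible. So each half of a segment from the centre of $B$ to a point of $B_j$ lies in an admissible disc. By $\mathrm H(n,\epsilon)$, every lift of such a segment under $f^j$ has diameter at most $2\epsilon$.

Thus every point of $W_j'$ is within $2\epsilon$ of one of at most four preimages of the centre. Since $W_j'$ is connected, its diameter is at most $16\epsilon$. ∎

### 5.2. Recurrent critical values

**Proposition 5.3.** *Every point of $V$ is shrinking.*

*Proof.* Assume $V\ne\emptyset$ and take $Z=f^{-1}(V)\subset\pi i\mathbb Z$. Let $\rho$ be so small that $f(\Omega)$ lies within distance $\epsilon_*$ of $V$. Below, $K$ denotes constants depending only on $f$.

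*Step 1: contraction at a return.* Assume the hypotheses of Lemma 5.2 and $k<n$. Let $v\in W_k'\cap V$. Then $w=f^k(v)$ lies in $\Omega$. By summability, the orbit of $v$ contains no critical point. So $k$ is as large as we wish when $\rho$ is small.

No $W_j'$ with $j<k$ contains a critical value. Indeed, suppose that it contains the critical value $u$. Then $u\in J(f)\setminus V$, so $V=\{v\}$. From $f^{k-j}(v)\in W_j'$ we get $v\to u$. From $f^{j+1}(u)\in f(\Omega)$ we get $u\to v$. Hence $u\to u$, contradicting $u\notin V$.

Consequently there is a univalent branch $h$ of $f^{-k}$ on $B_{k-1}$ with $h(B)=W_k$ and $h(w)=v$. When $B_{k-1}$ is rescaled to the unit disc, $B$ has radius at most $2/3$, and $w\in B_k$ is at distance at least $\beta_k/2$ from the boundary. Koebe's growth theorem, centred at $w$, gives
$$|h(z)-v|\le K\rho\,|h'(w)|/\beta_k\qquad(z\in B).$$
Since $w$ is within $\rho$ of a critical point,
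$$|h'(w)|=\frac{|f'(w)|}{|(f^{k+1})'(v)|}\le\frac{K\rho}{L_k}.$$
Thus $W_k\subset D(v,K\rho^2/(\beta_kL_k))$. Taking one more preimage,
$$W_{k+1}\subset D(c,\theta_k\rho)\ \text{ for some }c\in Z,\qquad\theta_k=K(\beta_kL_k)^{-1/2}\to0.\tag{5.2}$$
When $\rho$ is small, $k$ is large and so $\theta_k\le1/8$.

*Step 2: all pullbacks are small.* Given $\epsilon\le\epsilon_*/16$, choose $\rho(\epsilon)$ such that Step 1 and Lemma 5.1(b) apply for all $\rho\le\rho(\epsilon)$. For such $\rho$, we prove $\mathrm H(n,\epsilon)$ for all $n$ by induction. The case $n=0$ is vacuous.

Assume $\mathrm H(n,\epsilon)$, and let $W$ have order $n$. If $k=n$, then $W$ is tame, so $\operatorname{diam}W\le\epsilon$. If $k<n$, then by (5.2), $W$ lies in a pullback of order $n-k-1$ of the admissible disc $D(c,\rho/8)$. Again $\operatorname{diam}W\le\epsilon$.

*Step 3: the diameters tend to zero.* Put
$$a(\rho)=\limsup_{n\to\infty}\ \sup\{\operatorname{diam}W:\ W\text{ is a pullback of order }n\text{ of }D(c,\rho/4),\ c\in Z\}.$$
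By Step 2, $a(\rho)\to0$ as $\rho\to0$.

Fix $\rho\le\rho(\epsilon_*/16)$. Take such pullbacks with orders $n\to\infty$ and diameters tending to $a(\rho)$. Along a subsequence, one of the following holds.

- $k=n$. Then the diameters tend to $0$ by Lemma 5.1(a).
- $k<n$ and $k\to\infty$. Then the diameters tend to $0$ by (5.2) and Step 2, applied at the smaller scale $4\theta_k\rho$.
- $k<n$ and $k$ is bounded. Then $W_{k+1}\subset D(c,\rho/8)$, so the limit is at most $a(\rho/2)$.

In every case $a(\rho)\le a(\rho/2)$. Iterating gives $a(\rho)=0$. Each $v\in V$ has a neighbourhood whose preimage lies in $\bigcup_{c\in Z}D(c,\rho/4)$, so $v$ is shrinking. ∎

### 5.3. The rest of the Julia set

**Proposition 5.4.** *Every $z\in J(f)$ that is not a parabolic periodic point is shrinking.*

*Proof.* Take $Z=\{z\}$. By Proposition 5.3, choose $\epsilon\le\epsilon_*/16$ such that the discs $U_v=\overline D(v,16\epsilon)$, $v\in V$, are shrinking. Take $\eta\le\epsilon$ as in (S) for these discs. Choose $\rho$ by Lemma 5.1(b), with $\eta$ in place of $\epsilon$.

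We again prove $\mathrm H(n,\epsilon)$ for all $n$. Assume $\mathrm H(n,\epsilon)$, and let $W$ have order $n$. By Lemma 5.2, $W_k$ is tame, so $\operatorname{diam}W_k\le\eta$. If $k=n$, we are done. Otherwise $W_k\subset W_k'\subset U_v$ for some $v\in V$, and (S) gives $\operatorname{diam}W\le\epsilon$.

Now take pullbacks $W$ of $D(z,\rho/4)$ with orders $n\to\infty$. We may assume that $k$ is bounded or tends to $\infty$.

If $k$ is bounded, then $\operatorname{diam}W\to0$, because $W_k$ lies in one of the shrinking discs $U_v$. If $k\to\infty$, then $\operatorname{diam}W_k\to0$ by Lemma 5.1(a). In that case either $W=W_k$, or $W_k\subset U_v$ and (S) applies. So again $\operatorname{diam}W\to0$. ∎

*Proof of Theorem B.* By the Leau–Fatou flower theorem, the parabolic periodic points have a bounded open neighbourhood $O$ with the following property: any point of $J(f)$ whose orbit stays in $O$ is itself a parabolic periodic point.

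Take $R$ from (P2) for $r=1$ and $\theta=1/2$, so large that $f(O)\subset D(0,R)$. By Proposition 5.4, the compact set
$$A=\big(J(f)\cap\overline D(0,R)\big)\setminus O$$
is covered by finitely many shrinking open discs. Choose $r\le1$ such that every set of diameter at most $r$ that meets $A$ lies in one of them.

Suppose that $E\subset J(f)$ is a nondegenerate $r$-stable continuum. Since $E$ is uncountable, it contains a point $z$ that never maps to a parabolic periodic point.

If $f^n(z)\in A$ infinitely often, then infinitely many sets $f^n(E)$ lie in a single shrinking disc. So $E$ is a point, a contradiction.

Hence the orbit of $z$ eventually avoids $A$. After that time it cannot enter $O$, since it would then stay in $O$. So it eventually stays outside $\overline D(0,R)$. By (P2), $\operatorname{diam}f^n(E)$ eventually at least doubles at each step. This contradicts stability, so $f$ is cw-expansive. ∎

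## 6. Proof of Theorem C

Let $\mathcal G$ be the set of parameters $(\lambda,\mu)$ for which every $1$-stable continuum in $\mathbb C$ is a point. By Theorem A, all these maps have the model property.

**Proposition 6.1.** *The set $\mathcal G$ is a $G_\delta$. It contains every parameter for which both critical values escape.*

*Proof.* By Lemma 2.1, for each $m$, the set of parameters admitting a $1$-stable continuum of diameter at least $1/m$ is closed. So $\mathcal G$ is a $G_\delta$.

Suppose that both critical values escape. Then $J(f)=\mathbb C$, the closed set $P(f)$ lies in $I(f)$, and every point is shrinking by Proposition 5.4. By (P2), a nondegenerate $1$-stable continuum contains no escaping point.

Suppose that $E$ is such a continuum. Then some subsequence $f^{n_j}(E)$ converges to a $1$-stable continuum $E'$. Since all points are shrinking, $E'$ is not a point.

Let $\hat E$ be the union of $E'$ with its bounded complementary components. It is $1$-stable by the maximum principle, so it misses $P(f)$. It therefore has a bounded simply connected neighbourhood $U$ disjoint from $P(f)$.

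For large $j$, the set $f^{n_j}(E)$ lies in a fixed compact subset of $U$. There is a univalent branch $h_j$ of $f^{-n_j}$ on $U$ that maps it onto $E$. By Koebe's theorem, all the domains $h_j(U)$ contain a fixed disc about a point of $E$. This contradicts (P5). ∎

Now consider $f_\lambda(z)=\lambda\cosh z$. Its critical values $\pm\lambda$ have the same image, and $\xi_1(\lambda)=\lambda$.

Fix $\lambda_0\in\mathcal B$ and a small disc $\Lambda$ about it. The constants of §3.1 can be chosen uniformly for $\lambda\in\Lambda$, with $g$ holomorphic in $\lambda$. Then $\psi_\lambda(x)$ is holomorphic in $\lambda$ for each $x\in Y_0$.

**Lemma 6.2.** *Let $x=(t,s)\in Y_0\cap I$ and $\lambda_1\in\Lambda$. If $\xi_n(\lambda_1)=\psi_{\lambda_1}(x)$ for some $n$, then $\lambda_1\in\mathcal B$.*

*Proof.* Suppose not. Since $\xi_m(\lambda_1)\to\infty$, normality gives $\xi_m\to\infty$ uniformly on a disc $\Lambda'\subset\Lambda$ about $\lambda_1$. Hence $|\operatorname{Re}\xi_m|\to\infty$ uniformly there.

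For large $m$, the set $\xi_{n+m}(\Lambda')$ lies in one of the two half-planes of $H$, and $\xi_{n+m}=g_a(\xi_{n+m+1})$ for some letter $a$. By continuity, $a$ does not depend on $\lambda\in\Lambda'$. Evaluating at $\lambda_1$ gives $a=s_m$.

Put $u_m(\lambda)=\xi_{n+m}(\lambda)-\psi_\lambda(\mathcal F^mx)$. By (3.1) and $|g'|\le1/2$, for large $m$ we have on $\Lambda'$
$$u_m(\lambda_1)=0,\qquad|\operatorname{Im}u_m|\le2C_0,\qquad|u_m|\le\tfrac12|u_{m+1}|.$$
The first two relations bound the $u_m$ uniformly on a smaller disc. The third then shows that they vanish there, and hence on $\Lambda$. So $\xi_m\to\infty$ uniformly on $\Lambda$, contradicting $\lambda_0\in\mathcal B$. ∎

We use Montel's theorem in the following form. If $h_1,h_2$ are holomorphic near $\lambda_0\in\mathcal B$ and $h_1(\lambda_0)\ne h_2(\lambda_0)$, then there are parameters $\lambda_1$ arbitrarily close to $\lambda_0$ with $\xi_n(\lambda_1)=h_i(\lambda_1)$ for some $n$ and $i$.

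*Proof of (a).* Let $s_n=(N+n,1)$ and $A_n=[\log(N+n),\log(N+n)+2]$. Since $2\pi<e^2$, for large $N$ the map
$$\tau\mapsto\log\big(1+\tau+2\pi(N+n+1)\big)$$
sends $A_{n+1}$ into $A_n$ for every $n\ge0$. By compactness, there is $x=(t,s)$ with $T\mathcal F^n(x)\in A_n$ for all $n$. For large $N$, we have $x\in Y_0\cap I$.

By (3.3), the points $z_n=\psi_\lambda(\mathcal F^nx)$ satisfy
$$z_n\to\infty,\qquad0<|z_{n+1}-z_n|=O(1).$$
Apply Montel's theorem to $\psi_\lambda(x)$ and $\psi_\lambda(\mathcal Fx)$. We get parameters arbitrarily close to $\lambda_0$ for which both critical orbits end in the sequence $(z_n)$. These parameters lie in $\mathcal B$ by Lemma 6.2. They violate (1.1) for every $\epsilon>0$, and they have the model property by Theorem B.

*Proof of (b).* By (a) and Proposition 6.1, the set $\{\lambda\in\mathcal B:(\lambda,0)\in\mathcal G\}$ is a dense $G_\delta$ in $\mathcal B$. For a disc $U\subset\mathbb C$, let
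$$\mathcal B_U=\{\lambda\in\mathcal B:\xi_n(\lambda)\in U\text{ for some }n\}.$$
This set is open in $\mathcal B$. To show that it is dense, it suffices to approximate each parameter $\lambda_0$ from (a). For such a parameter, $J(f_{\lambda_0})=\mathbb C$.

Choose $x\in Y_0\cap I$ with $\psi_{\lambda_0}(x)$ outside the countable set $P(f_{\lambda_0})$. By (P5), this point has two distinct iterated preimages in $U$. They continue holomorphically, for $\lambda$ near $\lambda_0$, to iterated preimages $h_1(\lambda),h_2(\lambda)\in U$ of $\psi_\lambda(x)$. Montel's theorem and Lemma 6.2 now give points of $\mathcal B_U$ arbitrarily close to $\lambda_0$.

Let $U$ range over a countable base of discs. By Baire's theorem, for a residual set of $\lambda\in\mathcal B$ the orbit of $0$ is dense and $(\lambda,0)\in\mathcal G$. For these parameters both critical values have dense orbits, and Theorem A applies. ∎
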